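\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Lie}{Cat\mathcal{L}ie}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ret}{ret}

\title{On the decomposition of the functors associated with beaded Jacobi diagrams}
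\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree $d$ morphisms of the category $\A$ of Jacobi diagrams in handlebodies define contravariant functors $\A_d(n,-)$ on free groups. We describe these functors using representations of $\Aut(F_d)$. After a semisimple summand is removed, Jacobi diagrams define a functor from such representations to polynomial functors, which is fully faithful exactly when $d\geq 3$. For all $d\geq2$, we compute the natural transformations $\A_d(n,-)\to\A_d(n',-)$ and we decompose the polynomial part of $\A_d(n,-)$. This extends results of Katada ($n=0$) and Vespa ($d=1$). We also prove an indecomposability conjecture of Katada.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic zero. The linear category $\A$ of Habiro and Massuyeau \cite{HM} has objects $n\in\nat$, and $\A(n,m)$ is spanned by Jacobi diagrams on $m$ arcs carrying beads in the free group $F_n$. It is graded by the degree of diagrams. Its degree zero part is $\K\gr^{op}$, where $\gr$ is the category of finitely-generated free groups, so that each degree $d$ gives functors
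$$\A_d(n,-):\gr^{op}\to\K\text{-Mod}.$$

Katada \cite{K1,K2} showed that, for $d\geq2$, the functor $\A_d(0,-)$ is the sum of two indecomposable functors, and that these remain indecomposable as $\Aut(F_m)$-modules for $m\geq 2d$. For general $n$, Vespa \cite{V} considered the subfunctor $\A_d(n,-)_\zero$ spanned by diagrams with no bead on the arcs. Her main theorem is an isomorphism
\begin{equation}\label{vespa}
\A_d(n,-)_\zero\simeq\alpha(J_d^{F_n}),
\end{equation}
where $J_d^{F_n}$ is the $\Lie$-module of $F_n$-beaded open Jacobi diagrams and $\alpha$ is Powell's equivalence \cite{P1}. She worked out the structure of this functor for $d=1$. Since then, Powell \cite{P2} has described the polynomial approximations of $\A$ by Casimir Lie algebras. Katada and Kim have related analytic $\A$-modules to modules over the corresponding PROP (see \cite{K3}). To our knowledge, for $n\geq1$ and $d\geq2$, neither the endomorphisms nor the direct summands of $\A_d(n,-)_\zero$ and $\A_d(n,-)$ have been determined. They are the subject of this paper.

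Identifying all the legs of an open Jacobi diagram of degree $d$ gives a graph whose fundamental group is free of rank $d$. Diagrams can therefore take coefficients in any representation $M$ of $\Gamma_d:=\Aut(F_d)$, and they then form a $\Lie$-module $J_d(M)$. Our first result refines \eqref{vespa} and extends it to diagrams with beads on the arcs.

\begin{THM}[Theorem \ref{corr}]
For $d\geq1$ and $n\in\nat$, the largest analytic subfunctor of $\A_d(n,-)$ is $\A_d(n,-)_\zero\simeq\alpha J_d(\K[F_n^d])$. The whole functor is a twisted tensor product
$$\A_d(n,m)\simeq \alpha J_d(\K[F_n^d])(m)\otimes\K[F_n^m].$$
\end{THM}

Let $\bS^k$ be the $k$-th symmetric power of $\Hom(-,\K)$, and let $B_d\subset\Gamma_d$ be the group of signed permutations. There is a natural splitting $\alpha J_d(M)=(\bS^{2d}\otimes M^{B_d})\oplus Q_d(M)$. The central result is that the second summand remembers $M$ and all its morphisms.

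\begin{THM}[Theorems \ref{full} and \ref{two}]
The functor $Q_d$, from representations of $\Aut(F_d)$ to polynomial functors on $\gr^{op}$, is fully faithful if and only if $d\geq3$.
\end{THM}

We also compute all the morphisms in the exceptional case $d=2$. Set $Q_{d,r}=Q_d(\K[\Epi(F_d,F_r)])$ for $0\le r\le d$, and write $X^{(\nat)}$ for a countably infinite direct sum of copies of $X$.

\begin{THM}[Theorems \ref{decomp} and \ref{KS}]\label{intro-decomp}
Let $d\geq2$ and $n\geq1$. Put $\ell=1$ if $n=1$, and $\ell=d$ otherwise. Then
$$\A_d(n,-)_\zero\simeq Q_{d,0}\oplus\big(\bS^{2d}\oplus Q_{d,1}\oplus\dots\oplus Q_{d,\ell}\big)^{(\nat)}.$$
\begin{enumerate}
\item If $(d,r)\neq(2,1)$, then $\End(Q_{d,r})=\K[\Aut(F_r)]$, and $Q_{d,r}$ is a finite sum of indecomposable functors. For $r=0,1,2$, it is an explicit sum of $1$, $2$, $6$ indecomposable functors respectively.
\item $Q_{2,1}\simeq Q_{2,1}^-\oplus R_0\oplus R_1^{(\nat)}$, where $Q_{2,1}^-$, $R_0$ and $R_1$ have endomorphism ring $\K$.
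\item For $d\geq3$ and $n\geq2$, the indecomposable summands other than $\bS^{2d}$ are classified by the indecomposable projective $\K[\Aut(F_r)]$-modules, $0\le r\le d$.
\end{enumerate}
For arbitrary $d,n\in\nat$, the decomposition of $\A_d(n,-)_\zero$ into indecomposables is unique up to isomorphism if and only if $n\le1$ or $d\le1$.
\end{THM}

The same statements hold for the $\Aut(F_m)$-modules $\A_d(n,m)_\zero$ in Katada's range $m\geq2d$ (Corollary \ref{aut}). The decomposition is completely explicit when $n\le1$ or $d\le2$. In the other cases, Theorem \ref{intro-decomp} shows that listing the indecomposable summands is the same problem as listing the indecomposable projective $\K[\Aut(F_r)]$-modules for $r\le d$. We do not solve that problem.

For the whole functors, which are not polynomial when $n\geq1$, we obtain a Yoneda lemma in each degree.

\begin{THM}[Theorem \ref{yoneda} and Corollary \ref{bifunctor}]
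For $d\geq2$, there is a splitting $\A_d(n,-)=\bS^{2d}\oplus\Q_d(n,-)$, natural in $F_n$, such that precomposition gives isomorphisms
$$\A_0(n',n)\xrightarrow{\ \simeq\ }\Hom\big(\Q_d(n,-),\Q_d(n',-)\big)\qquad(n,n'\in\nat).$$
The bifunctor $\A_d(-,-)$ on $\gr\times\gr^{op}$ is the direct sum of three indecomposable bifunctors.
\end{THM}

Finally, the method applies to the functors $A_d^L=\A_d^L(L,H^{\otimes-})$ of diagrams with one free leg. Katada \cite{K3} constructed a splitting $A^L_d=A^L_dP\oplus A^L_dQ$ and conjectured the following, the first assertion being stated there for $d\ge2$.

\begin{THM}[Theorem \ref{conj}]
The functor $A^L_dQ$ is indecomposable for $d\geq1$, and the $\A$-module $\A^L(L,H^{\otimes-})$ is indecomposable.
\end{THM}

The main ingredient is a local argument. A morphism of $\Lie$-modules preserves the image of each bracket. On diagrams with a single trivalent vertex, this turns the computation of morphisms into a connectivity problem for perfect matchings.

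\medskip
\noindent\textbf{Notation.} The group $\Gamma_d$ acts on the left on $G^d=\Hom(F_d,G)$, for every group $G$, by $\gamma\cdot\phi=\phi\gamma^{-1}$. We name its elements by their action on tuples. The element $\eps_i$ inverts the $i$-th entry, and
$$\nu(g,h,\ldots)=(g^{-1}h,\,g^{-1},\ldots).$$
By Nielsen's theorem, $B_d$ and $\nu$ generate $\Gamma_d$ for $d\geq2$. The trivial homomorphism is denoted by $\zero$, and the monoidal product of $\A$ by $\odot$.

\section{Functors on $\gr^{op}$}

\subsection{Generalities on $\Lie$-modules}\label{general}
A $\Lie$-module $L$ consists of vector spaces $L(Z)$, functorial for bijections of finite sets, together with brackets $\mu_{ab}:L(Z)\to L(Z\setminus\{b\})$ for $a\ne b$ in $Z$. The bracket $\mu_{ab}$ has inputs $a,b$ and output $a$. Brackets are antisymmetric, they satisfy the Jacobi identity, and disjoint brackets commute. We call $|Z|$ the arity.

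By \cite{P1}, the following construction $\alpha$ is an equivalence from $\Lie$-modules to analytic functors on $\gr^{op}$. The space $\alpha L(m)$ is spanned by elements of the $L(k)$ whose $k$ legs are placed along $m$ oriented arcs. The relation imposed is STU: the commutator of two adjacent legs is their bracket.

A homomorphism $f:F_{m'}\to F_m$ acts by cabling. The $j$-th new arc follows parallel copies of the old arcs, according to the word $f(x_j)$. Each leg is summed over the copies of its arc, with a sign $-1$ on reversed copies. The action of $\A_0$ on $\A_d(n,-)$ is given by the same rule, the beads of an arc being reproduced on each copy \cite{HM}.

The filtration of $\alpha L$ by the number of legs has quotients $\Hom(-,\K)^{\otimes k}\otimes_{\Sym_k}L(k)$. Symmetrizing the legs on each arc gives the Poincar\'e--Birkhoff--Witt isomorphism
\begin{equation}\label{pbw}
\alpha L(m)\simeq\bigoplus_{k_1,\dots,k_m}L(k_1+\dots+k_m)_{\Sym_{k_1}\times\dots\times\Sym_{k_m}}.
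\end{equation}

Let $\Delta_i$ double the $i$-th arc and let $\eta_i$ insert an empty arc in position $i$. An element $y$ is \emph{primitive in the $i$-th arc} if $\Delta_iy=\eta_iy+\eta_{i+1}y$. We view $L(k)$ inside $\alpha L(k)$ by placing the $i$-th leg on the $i$-th arc. These elements are primitive in every arc, and they generate $\alpha L$.

\subsection{Evaluation on a single free group}
The proof of the next result uses the two actions considered by Katada in \cite{K1,K2}: that of $GL_m(\Z)$, and that of the kernel of $\Gamma_m\to GL_m(\Z)$.

\begin{prop}\label{eval}
Let $L$ and $L'$ be $\Lie$-modules which vanish in arities greater than $m$. Then the map $\Hom(L,L')\to\Hom_{\Gamma_m}(\alpha L(m),\alpha L'(m))$ is bijective.
\end{prop}

\begin{proof}
The Schur modules of $\K^m$ of degree at most $m$ are non-zero, absolutely simple and pairwise non-isomorphic over $GL_m(\Z)$. Indeed, $SL_m(\Z)$ is Zariski dense in $SL_m$, and the only coincidence over $SL_m$ is between the trivial module and the determinant.

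Hence a $\Gamma_m$-map $\theta$ preserves the filtrations and is determined by its associated graded map. By Schur--Weyl duality, the latter comes from unique $\Sym_k$-maps $\theta_k:L(k)\to L'(k)$.

For $2\le k\le m$, let $\gamma$ send $x_{k-1}$ to $x_k^{-1}x_{k-1}x_k$ and fix the other generators. It acts trivially on the associated graded. For $z\in L(k)$ placed on the first $k$ arcs, cabling gives $(\gamma-1)z=\mu_{k-1,k}z$. As $\theta$ commutes with $\gamma-1$, the $\theta_k$ commute with brackets. They form a morphism $L\to L'$, which induces $\theta$.
\end{proof}

\section{Open Jacobi diagrams with coefficients}

\subsection{Definition of the $\Lie$-modules $J_d(M)$}
Let $D$ be an open Jacobi diagram of degree $d\geq1$ with $k$ legs (univalent vertices). By definition, each component of $D$ has a leg. Identify all the legs to a base point. The resulting connected graph has $2d-k+1$ vertices and $3d-k$ edges, so its fundamental group $\Pi(D)$ is free of rank $d$.

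By collapsing the inner edge, we identify the groups $\Pi(D)$ of the three terms of an IHX relation. Likewise, joining two legs by a bracket does not change $\Pi(D)$.

Let $M$ be a $\K\Gamma_d$-module. The space $J_d(M)(Z)$ is spanned by triples $(D,\beta,x)$, where $D$ has its legs labelled bijectively by $Z$, $\beta$ is an ordered basis of $\Pi(D)$ and $x\in M$. Triples are taken up to isomorphism and are linear in $x$. We impose the relations
$$(D,\beta,x)=(D,\gamma\cdot\beta,\gamma x)\qquad(\gamma\in\Gamma_d),$$
as well as AS and IHX with $\beta$ and $x$ fixed. Joining legs makes $J_d(M)$ a $\Lie$-module, which vanishes in arities greater than $2d$.

Call a leg $a$ \emph{inner} if it is adjacent to a trivalent vertex. Removing this vertex and the leg gives a diagram $D^a$ with two new legs $a,a'$, such that $D=\mu_{aa'}D^a$. A diagram with a trivalent vertex has an inner leg. Hence \emph{$J_d(M)$ is generated in arity $2d$}.

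\subsection{The two highest arities}
In arity $2d$, a diagram is a union of chords. Thus $J_d(M)(2d)=\bigoplus_\pi M_\pi$, where $\pi$ runs over the perfect matchings, viewed as involutions, and $M_\pi\simeq M$. We write $[a_1b_1|\dots|a_db_d;x]$ for the element whose basis consists of the chords oriented from $a_i$ to $b_i$. As a $\Sym_{2d}$-module, $J_d(M)(2d)$ is induced from the $B_d$-module $M$.

In arity $2d-1$, there is no IHX relation, so the space is a direct sum over labelled graphs. These are of two kinds.
\begin{itemize}
\item A tripod and $d-2$ chords. There is no non-trivial automorphism, and the summand is $M$.
\item A loop with one leg, and $d-1$ chords. The only non-trivial automorphism reverses the loop and the orientation of the vertex, so the summand is $M/(1+\eps_1)M$.
\end{itemize}
Set $Y(a,b,c;x)=\mu_{aa'}[ab|a'c|\cdots;x]$, the other chords being fixed. If $g$ and $h$ are the paths from $a$ to $b$ and to $c$, then $g^{-1}h$ and $g^{-1}$ are the paths from $b$ to $c$ and to $a$. Therefore
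\begin{equation}\label{tripod}
Y(a,b,c;x)=Y(b,c,a;\nu x).
\end{equation}

\begin{lem}\label{local}
\begin{enumerate}
\item Let $y=(y_\pi)\in J_d(M)(2d)$ and let $t$ be the transposition $(a\,b)$. The component of $\mu_{ab}y$ on the graph $\mu_{ab}\pi$ vanishes if and only if $y_{t\pi}=ty_\pi$.
\item In arity $2d-1$, a morphism $J_d(M)\to J_d(N)$ preserves the span of the diagrams in which a given leg is inner. In particular, it sends a diagram containing a tripod to a combination of diagrams containing a tripod with the same three legs.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only $\pi$ and $t\pi$ give this graph. If $b\ne\pi a$, the component is $\mu_{ab}(y_\pi-ty_{t\pi})$, and $\mu_{ab}$ is injective on $M_\pi$. If $b=\pi a$, the kernel of $\mu_{ab}$ on $M_\pi$ is $(1+t)M_\pi$, the space of $t$-invariants.

(2) This span is the image of the bracket whose output is the given leg.
\end{proof}

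All brackets vanish on $J_d(M)(2d)^{\Sym_{2d}}\simeq M^{B_d}$, so this space is a submodule concentrated in arity $2d$. The kernel of the symmetrizer in arity $2d$, together with all lower arities, is a complementary submodule. We obtain
\begin{equation}\label{split}
\alpha J_d(M)=(\bS^{2d}\otimes M^{B_d})\oplus Q_d(M).
\end{equation}
Both summands are generated in arity $2d$, where they have no simple constituent in common. So there is no non-zero morphism between summands of the two types. For $d\geq2$, the tripods show that $Q_d$ is faithful. For $d=1$ it is not, since $Q_1(\K)=0$.

The following lemma adapts Bar-Natan's comparison of chord diagrams with Jacobi diagrams \cite{BN}. For trivial coefficients, compare the quadratic presentation in \cite{K3}.

\begin{lem}\label{extend}
Let $L$ be a $\Lie$-module. Equivariant maps $f:J_d(M)(k)\to L(k)$, for $k=2d$ and $k=2d-1$, which commute with the brackets between these arities, extend to a morphism $J_d(M)\to L$.
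\end{lem}

\begin{proof}
Suppose that $f$ is defined in arities greater than $k$, where $k\le2d-2$. For a diagram $D$ with $k$ legs and a coefficient, and for an inner leg $a$, put $f_a(D)=\mu_{aa'}f(D^a)$.

The map $f_a$ respects AS and IHX. A relation which does not involve the vertex adjacent to $a$ already holds for $D^a$. A relation which involves it follows from antisymmetry or from the Jacobi identity in $L$.

It remains to show that $f_a(D)=f_b(D)$ for any two inner legs. If they are adjacent to different vertices, both sides equal $\mu_{aa'}\mu_{bb'}f((D^a)^b)$. Suppose that they are adjacent to the same vertex. If its third edge leads to a trivalent vertex, IHX along this edge reduces us to the previous case. Otherwise the component is a tripod. Since $D$ has at least two trivalent vertices, another component has an inner leg $c$, and $f_a(D)=f_c(D)=f_b(D)$.
\end{proof}

\subsection{The correspondence with $\A_d(n,-)$}
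Put $G=F_n$. For $y\in\A_d(n,m)_\zero$ and $\rho\in G^m$, let $y\otimes\rho$ be obtained by adding the bead $\rho_i$ at the end of the $i$-th arc, for each $i$.

For $g\in G$, let $g^{(i)}y$ be obtained by adding $g$ at the start of the $i$-th arc and $g^{-1}$ at its end. By the bead moves of \cite[Section 4.1]{HM}, this amounts to putting the bead $g$ on each leg attached to this arc, the leg being oriented away from the arc.

Let $\mathsf m_i$ denote the product of the arcs $i$ and $i+1$, and $\mathsf s_i$ the antipode of the arc $i$.

\begin{thm}\label{corr}
Let $d\geq1$.
\begin{enumerate}
\item $\A_d(n,-)_\zero\simeq\alpha J_d(\K[G^d])$, naturally in $G$.
\item $\A_d(n,m)=\A_d(n,m)_\zero\otimes\K[G^m]$. Permutations, units, counits and coproducts act on both factors, and
$$\mathsf m_i(y\otimes\rho)=\mathsf m_i\big(\rho_i^{(i+1)}y\big)\otimes\mathsf m_i\rho,\qquad
\mathsf s_i(y\otimes\rho)=(\rho_i^{-1})^{(i)}(\mathsf s_iy)\otimes\mathsf s_i\rho.$$
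\item An element of $\A_d(n,m)$ is primitive in the $i$-th arc if and only if all its components, for \textup{(2)} and \eqref{pbw}, have $\rho_i=1$ and $k_i=1$.
\item $\A_d(n,-)_\zero$ is the largest analytic subfunctor of $\A_d(n,-)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Up to the bead moves, a beading of $D$ is a labelling of its oriented edges by $G$, modulo gauge transformations at the trivalent vertices. As in \cite[Section 4.1]{HM}, this is the same as a homomorphism $\Pi(D)\to G$, that is, a tuple in $G^d$ once a basis is chosen. The identification respects AS, IHX and brackets. So $J_d^G\simeq J_d(\K[G^d])$, and we apply \eqref{vespa}.

(2) The space $\A_d(n,m)$ is graded by the tuple $\rho\in G^m$ of the products of the beads along the arcs. Adding $\rho$ is an isomorphism from the component $\zero$ to the component $\rho$, with inverse given by adding the inverse beads. The formulas follow by cabling and sliding beads to the ends of the arcs.

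(3) The condition is clearly sufficient. Conversely, decompose $y=\sum y_{g,k}$ according to the type $(\rho_i,k_i)=(g,k)$ of the $i$-th arc. The element $\Delta_iy_{g,k}$ has components of types $((g,j),(g,k-j))$ for $0\le j\le k$. Each of them is the image of $y_{g,k}$ under a transfer map, which is injective. In $\eta_iy+\eta_{i+1}y$, one of the two arcs always has type $(1,0)$. So if $y$ is primitive, then $y_{g,k}=0$ when $g\neq1$ or $k\geq2$. Moreover $y_{1,0}=2y_{1,0}$, so $y_{1,0}=0$.

(4) An analytic functor is generated by elements which are primitive in every arc. By (3), such elements lie in $\A_d(n,-)_\zero$.
\end{proof}

\section{Morphisms between the functors $Q_d(M)$}

\subsection{The case $d\geq3$}
The union of two perfect matchings $\pi$ and $\pi'$ is a disjoint union of alternating cycles. For a fixed $\pi$, call $\pi'$ \emph{cyclic} if there is only one cycle. If $a$ and $b$ lie on different cycles, replacing $\pi'$ by $(a\,b)\pi'$ merges these two cycles.

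\begin{lem}\label{matching}
Let $d\geq3$, fix a matching $\pi$, and let $y\in J_d(N)(2d)$. Suppose that
\begin{equation}\label{good}
y_{(a\,b)\pi'}=(a\,b)\,y_{\pi'}\quad\text{whenever}\quad b\neq\pi a\ \text{ and }\ \{\pi'a,\pi'b\}\neq\{\pi a,\pi b\}.
\end{equation}
Then $y$ is, in a unique way, the sum of an element of $N_\pi$ and a $\Sym_{2d}$-invariant element.
\end{lem}

\begin{proof}
Uniqueness holds because an invariant element is determined by any one of its components.

Let $\pi'$ be cyclic. As $d\geq3$, no set of two or four points is stable under both $\pi$ and $\pi'$. So \eqref{good} applies to $\pi'$ whenever $b\neq\pi a$. In particular, $y_{\pi'}$ is fixed by the transposition of any pair of $\pi'$.

Now take two pairs $\{a,b\}$ and $\{c,e\}$ of $\pi'$. Their union contains at most one pair of $\pi$. Exchanging the names $c$ and $e$ if necessary, we may assume that neither $\{a,c\}$ nor $\{b,e\}$ is a pair of $\pi$. Since $(a\,c)\pi'=(b\,e)\pi'$, we get $(a\,c)y_{\pi'}=(b\,e)y_{\pi'}$. Thus $y_{\pi'}$ is fixed by $(a\,c)(b\,e)$, which exchanges the two pairs. It is therefore fixed by the whole stabilizer of $\pi'$.

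Consequently, after subtracting an invariant element, which also satisfies \eqref{good}, we may assume that $y_{\pi'}=0$ for one cyclic $\pi'$.

If $\pi'$ is cyclic and $y_{\pi'}=0$, then $y_{t\pi'}=0$ for every transposition $t=(a\,c)$. Indeed, if $c=\pi a$, we can replace $t$ by $(\pi'a\ \,\pi'c)$, which has the same effect on $\pi'$ and is not a pair of $\pi$. A cyclic matching is a circular arrangement of the pairs of $\pi$, each with an orientation. Reversing a segment of this arrangement amounts to applying the transposition of its two end points. Such reversals connect all the arrangements, so $y$ vanishes on every cyclic matching.

Finally, let $\pi'\neq\pi$ have several cycles. Choose $a$ with $\pi'a\neq\pi a$, and $b$ on another cycle. Then \eqref{good} applies, and $(a\,b)\pi'$ has fewer cycles. By induction, $y_{\pi'}=0$.
\end{proof}

\begin{thm}\label{full}
For $d\geq3$, the functor $Q_d$ is fully faithful.
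\end{thm}

\begin{proof}
Let $f:J_d(M)\to J_d(N)$ be a morphism, and let $x\in M_\pi$. If $b\neq\pi a$, the diagram $\mu_{ab}x$ has a tripod with legs $a,\pi a,\pi b$. By Lemma \ref{local}(2), $\mu_{ab}f(x)$ only involves tripods with these legs. By Lemma \ref{local}(1), $y=f(x)$ satisfies \eqref{good}.

Hence $f(x)=f_0(x)+s(x)$, with $f_0(x)\in N_\pi$ and $s(x)$ invariant. By uniqueness, $f_0$ and $s$ are linear and $\Sym_{2d}$-equivariant. Extended by zero, $s$ is a morphism between the first summands of \eqref{split}. Subtracting it, we may assume that
$$f[a_1b_1|\cdots|a_db_d;x]=[a_1b_1|\cdots|a_db_d;\varphi x]$$
for some $B_d$-map $\varphi:M\to N$.

Applying a bracket gives $fY(a,b,c;x)=Y(a,b,c;\varphi x)$ for all labellings. By \eqref{tripod}, $\varphi$ commutes with $\nu$. So $\varphi$ is $\Gamma_d$-linear, and $f=J_d(\varphi)$ because $J_d(M)$ is generated in arity $2d$.
\end{proof}

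\subsection{The case $d=2$}\label{sec-two}
Write $B=B_2$, $\eps=\eps_1$ and $\iota=\eps_1\eps_2$. Let $\sigma(g,h)=(h,g)$ and $\tau(g,h)=(h^{-1}g,h^{-1})$. The group $T=\langle\sigma,\nu\rangle=\langle\sigma,\tau\rangle$ is isomorphic to $\Sym_3$. We use the classical decompositions
\begin{equation}\label{amalgam}
GL_2(\Z)=B*_{\langle\sigma,\iota\rangle}(T\times\langle\iota\rangle),\qquad PGL_2(\Z)=(B/\langle\iota\rangle)*_{\langle\sigma\rangle}T.
\end{equation}
Call a linear map $F:M\to N$ between $\Gamma_2$-modules \emph{admissible} if it commutes with $T$ and can be written $F=\varphi+v$, where $\varphi$ is a $B$-map and
\begin{equation}\label{V}
\eps_1v=\eps_2v=v,\qquad \sigma v=v\sigma=v\iota.
\end{equation}

\begin{thm}\label{two}
The action on tripods identifies $\Hom(Q_2(M),Q_2(N))$ with the space of admissible maps, compatibly with composition. Moreover:
\begin{enumerate}
\item every admissible map is $\Gamma_2$-linear if $M$ is trivial, if $\iota=-1$ on $N$, or if $N$ is free;
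\item if $\iota=1$ on $M$ and on $N$, a $T$-map is admissible if and only if it commutes with $\eps$ on $\ker(1+\sigma)$ and sends $M^B$ into $N^B$.
\end{enumerate}
In particular, $Q_2$ is not full.
\end{thm}

\begin{proof}
By Frobenius reciprocity, the $\Sym_4$-maps in arity $4$ are given by
\begin{equation}\label{f4}
f[12|34;x]=[12|34;\varphi x]-[32|14;vx]-[42|13;v\eps_2x].
\end{equation}
Here $\varphi$ is a $B$-map, $v\sigma=\sigma v$ and $v\iota=\sigma\iota v$. The last two conditions express equivariance under $(1\,3)(2\,4)$ and $(1\,2)(3\,4)$. We have
$$\mu_{13}f[12|34;x]=Y(1,2,4;(\varphi+v)x)-\mu_{13}[42|13;v\eps_2x].$$
If $f$ comes from a morphism, the last term vanishes by Lemma \ref{local}(2). This means $\eps_2v=v$, which together with the previous conditions is equivalent to \eqref{V}. Then $f$ acts on tripods by $F=\varphi+v$, which commutes with $\sigma$, and with $\nu$ by \eqref{tripod}.

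Conversely, let $F=\varphi+v$ be admissible. Define $f$ by \eqref{f4} in arity $4$, and by $F$ on tripods. On diagrams with a loop, put $f(\mu_{12}z)=\mu_{12}f(z)$ for $z\in M_{12|34}$. This is well defined, since the kernel of $\mu_{12}$ on $M_{12|34}$ consists of $(1\,2)$-invariants. These maps commute with brackets, so they extend to a morphism by Lemma \ref{extend}.

If $F=0$, then $v=-\varphi$ is a $B$-map satisfying \eqref{V}, so it has values in $N^B$. In that case \eqref{f4} is $\Sym_4$-invariant. So the morphisms with $F=0$ are exactly those between the first summands of \eqref{split}. This proves the first assertion.

(2) Here \eqref{V} says that $v$ vanishes on $\ker(1+\sigma)$ and has values in $N^B$. The conditions are therefore necessary. Conversely, let $e_1$ and $e_\chi$ be the projectors onto the spaces where $(\sigma,\eps)=(1,1)$ and $(\sigma,\eps)=(1,-1)$. If $F$ satisfies the conditions, then $v=e_1Fe_\chi$ satisfies \eqref{V}, and $F-v$ is a $B$-map.

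By \eqref{amalgam}, there is a character $\chi$ which is trivial on $T$ and has $\chi(\eps)=-1$. The identity map $\chi\to\K$ is admissible but is not $\Gamma_2$-linear. So $Q_2$ is not full.

(1) If $M$ is trivial, then $v$ has values in $N^B$, so it is a $B$-map. If $\iota=-1$ on $N$, then $v=0$. In both cases $F$ commutes with $B$ and $T$, which generate $\Gamma_2$.

Suppose that $N$ is free. Put $\eps'=\tau\eps\tau$, $\iota'=\tau\iota\tau$, $\iota''=\sigma\iota'\sigma$ and $\sigma'=\tau\sigma\tau$. Explicitly,
$$\eps'(g,h)=(hg^{-1}h,h),\quad\iota'(g,h)=(h^{-1}g^{-1}h,h^{-1}),\quad\iota''(g,h)=(g^{-1},g^{-1}h^{-1}g).$$
These formulas give three facts.
\begin{itemize}
\item The groups $\langle\eps,\eps'\rangle$ and $\langle\iota,\iota'\rangle$ are infinite dihedral and commute. So they generate their direct product.
\item The elements $\iota'\iota$ and $\iota''\iota$ form a basis of the free group of inner automorphisms. So $W=\langle\iota,\iota',\iota''\rangle$ is the free product of three groups of order $2$.
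\item Conjugation by $\sigma'$ fixes $\iota'$ and exchanges $\iota$ and $\iota''$.
\end{itemize}
Let $p=[F,\eps]=v\eps-v$ and $q=[F,\iota']=\tau(\sigma-1)v\tau$. The image of $p$ is fixed by $\iota$. The image of $q$ is fixed by $\eps'$ and $\iota'$, and is negated by $\sigma'$. Since $\eps$ and $\iota'$ commute,
\begin{equation}\label{cocycle}
p\iota'-\iota'p=q\eps-\eps q.
\end{equation}

The left side has values in $U=N^\iota+\iota'N^\iota$. By the first fact, $N/U$ is a free $\K\langle\eps,\eps'\rangle$-module. By \eqref{cocycle}, the image of $q$ in $N/U$ is stable under $\eps$. It is fixed pointwise by $\eps'$, hence by the infinite group $\langle\eps',\eps\eps'\eps\rangle$, so it is zero. Thus the image of $q$ lies in $U\cap N^{\iota'}=(1+\iota')N^\iota$. Applying $\sigma'$, it also lies in $(1+\iota')N^{\iota''}$.

Suppose that $(1+\iota')u=(1+\iota')u''$, with $u\in N^\iota$ and $u''\in N^{\iota''}$. Then $u-u''+u'=0$ for some $u'$ with $\iota'u'=-u'$. In a copy of $\K W$, the vectors $u$, $u'$, $u''$ are combinations of elements $w\pm sw$, with $s=\iota,\iota',\iota''$ respectively. These elements are attached to distinct edges of the Cayley tree of $W$. They are linearly independent, since a non-empty finite set of edges of a tree has a leaf. As $N$ is free over $\K W$, we get $u=0$. Hence $q=0$.

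Now \eqref{cocycle} shows that the image of $p$ is stable under $\iota'$. It is then fixed by the infinite group $\langle\iota,\iota'\iota\iota'\rangle$, so $p=0$. Therefore $F$ commutes with $\eps$ and $T$, which generate $\Gamma_2$.
\end{proof}

\section{On the idempotents of $\K[\Aut(F_r)]$}

This section does not involve diagrams. It is used to decompose the functors $Q_{d,r}$. For $e=\sum e(g)g\in\K\Gamma_r$ and a conjugacy class $C$, put $e(C)=\sum_{g\in C}e(g)$.

\begin{lem}\label{bass}
Let $e\in\K\Gamma_r$ be an idempotent.
\begin{enumerate}
\item $e(C)=0$ if the elements of $C$ have infinite order.
\item If $e\ne0$, then $e$ acts non-trivially on $\K[GL_r(\Z/3)]$.
\item $e$ is a finite sum of orthogonal primitive idempotents.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Bass \cite[Section 8]{Bass}, if $e(C)\neq0$ and $g\in C$, then $g$ is conjugate to $g^k$ for some $k\geq2$. The group $\Gamma_r$ embeds in $\Out(F_{r+1})$, where every element of infinite order has positive translation length \cite{Ali}. Conjugate elements have the same translation length, so $g$ has finite order.

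(2) The kernel of $\Gamma_r\to GL_r(\Z/3)$ is torsion-free \cite{BT}. By (1), the trace of $e$ on $\K[GL_r(\Z/3)]$ is $|GL_r(\Z/3)|\,e(1)$. By Kaplansky's theorem \cite[Chapter 2]{Pas}, $e(1)\neq0$.

(3) By (2), a family of non-zero orthogonal idempotents has at most $|GL_r(\Z/3)|$ members.
\end{proof}

\begin{prop}\label{prim}
For $r\le2$, every primitive idempotent of $\K B_r$ is primitive in $\K\Gamma_r$. The algebra $\K\Gamma_2$ also contains a primitive idempotent which is equivalent to none of these.
\end{prop}

\begin{proof}
For $r\le1$, we have $B_r=\Gamma_r$. Let $r=2$. By \eqref{amalgam}, there is a retraction $\ret:\Gamma_2\to GL_2(\Z)\to B$ which kills $\nu$.

The group $\Gamma_2$ has no element of order $6$ \cite{Mes}, and the kernel of $\Gamma_2\to GL_2(\Z)$ is torsion-free. By \eqref{amalgam}, the image in $GL_2(\Z)$ of an element of finite order is therefore conjugate to $\nu$ or to an element of $B$. Let $e$ be an idempotent, and let $V$ be a finite-dimensional representation of $GL_2(\Z)$ with character $\chi_V$. Computing traces with Lemma \ref{bass}(1), we get
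\begin{equation}\label{rank}
\rk(e|V)=\rk(\ret(e)|V)+t\cdot(\chi_V(\nu)-\chi_V(1)),
\end{equation}
where $t$ is the sum of the coefficients of $e$ on the elements of order $3$.

Let $b\in\K B$ be primitive, and let $e=beb$ be an idempotent of $\K\Gamma_2$. Replacing $e$ by $b-e$ if necessary, we may assume that $\ret(e)=0$. The two-dimensional simple $T$-module extends to representations $V_\pm$ of $PGL_2(\Z)$ on which $\eps=\pm1$. Their restrictions to $B$ have no common constituent. So $b$, and hence $e$, kills one of them, and \eqref{rank} gives $t=0$. By \eqref{rank} again, $e$ kills every $V$. Hence $e=0$ by Lemma \ref{bass}(2), and $b$ is primitive.

Equivalent idempotents have the same coefficient of $1$. Since $\K B\simeq\K^4\times M_2(\K)$, this coefficient is $1/8$ or $1/4$ for a primitive idempotent of $\K B$. For $\frac16\sum_{g\in T}g$, it is $1/6$, which is not an integer multiple of $1/8$. So a primitive decomposition of this last idempotent has a term of the required kind.
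\end{proof}

\section{On the functors $\A_d(n,-)_\zero$}

\subsection{The permutation modules}
Let $E_{d,r}=\K[\Epi(F_d,F_r)]$, so that $Q_{d,r}=Q_d(E_{d,r})$. By Nielsen reduction \cite[Section I.2]{LS}, $\Gamma_d$ acts transitively on $\Epi(F_d,F_r)$.

\begin{lem}\label{perm}
Let $d\geq2$ and let $G$ be a torsion-free group. Postcomposition gives an isomorphism $\K[\Hom(F_r,G)]\simeq\Hom_{\Gamma_d}(E_{d,r},\K[G^d])$. In particular,
$$\Hom_{\Gamma_d}(E_{d,r},E_{d,s})=\K[\Epi(F_r,F_s)],\qquad\End_{\Gamma_d}(E_{d,r})=\K\Gamma_r.$$
\end{lem}

\begin{proof}
A morphism is given by a vector of $\K[G^d]$ fixed by the stabilizer of $(x_1,\dots,x_r,1,\dots,1)$. For $j>r$ and $i\neq j$, this stabilizer contains the transformation $g_i\mapsto g_ig_j$. A tuple in the support of the vector has a finite orbit, so it satisfies $g_j=1$ for all $j>r$. Conversely, such a tuple is the image of $(x_1,\dots,x_r,1,\dots,1)$ under a unique homomorphism $F_r\to G$, so it is fixed. The last equality holds because $F_r$ is Hopfian.
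\end{proof}

The generator of $\Gamma_1$ splits $E_{d,1}$ into eigenspaces $E_{d,1}^\pm$. We put $Q_{d,1}^\pm=Q_d(E_{d,1}^\pm)$.

\begin{prop}\label{farey}
We have $Q_{2,1}^+\simeq R_0\oplus R_1^{(\nat)}$, where $\End(R_0)=\End(R_1)=\K$.
\end{prop}

\begin{proof}
The module $E_{2,1}^+$ is $\K[\mathbb P^1(\mathbb Q)]$, where $\sigma z=1/z$, $\eps z=-z$ and $\tau z=1-z$. The stabilizer of $\infty$ in $PGL_2(\Z)$ is $\langle\eps,\tau\rangle$.

Put $e_\pm=(1\pm\sigma)/2$. Let $\Lambda$ be the algebra generated by $\K T$ and an element $\xi$, with relations $\xi=e_-\xi e_-$ and $\xi^2=e_-$. By \eqref{amalgam}, with $\xi=\eps e_-$, a representation of $PGL_2(\Z)$ is a $\Lambda$-module $M$ together with a decomposition $e_+M=e_1M\oplus e_\chi M$. By Theorem \ref{two}(2), the admissible maps are the morphisms of \emph{pairs} $(M,e_1M)$, that is, the $\Lambda$-linear maps which respect the given subspaces.

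Let $M_0$ be the $\Lambda$-module spanned by $[0],[1],[\infty]$, and let $X_0=\K([0]+[\infty])$. Inductively, choose a complement $W_i$ of $X_i$ in $e_+M_i$, and put
$$M_{i+1}=\Lambda e_+\otimes W_i,\qquad X_{i+1}=e_+\otimes W_i.$$
Make $M=\bigoplus_iM_i$ a representation of $PGL_2(\Z)$ as follows: $e_1M=\bigoplus_iX_i$, and $e_\chi M$ is spanned by the vectors $w-e_+\otimes w$ for $w\in W_i$.

A morphism of representations $h:M\to N$ is a morphism of pairs such that $h(e_+\otimes w)=e_1h(w)$ for all $w\in W_i$. By induction on $i$, every morphism of pairs $(M_0,X_0)\to(N,e_1N)$ extends uniquely to such an $h$. A $T$-map $M_0\to N$ is given by the image $u\in N^\tau$ of $[\infty]$. It is a morphism of pairs if and only if $\eps$ fixes $e_-u$ and $e_+u$, that is, $\eps u=u$. So $M$ represents the functor $N\mapsto N^{\langle\eps,\tau\rangle}$, and $M\simeq E_{2,1}^+$.

As a pair, $M$ is the direct sum of $(M_0,X_0)$ and of copies of $(\Lambda e_+,\K e_+)$. There are countably infinitely many copies, because $(E_{2,1}^+)^B$ has countably infinite dimension. The second pair clearly has endomorphism ring $\K$. So does the first: $M_0$ is the sum of two non-isomorphic absolutely simple $T$-modules, and $X_0$ lies in neither of them.

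By Theorem \ref{two}, the projectors of this decomposition give orthogonal idempotents of $Q_{2,1}^+$. Apply \eqref{f4} with $v=e_1Fe_\chi$. It shows that each element of arity $4$ is killed by almost all of these idempotents and is fixed by their sum. As $Q_{2,1}^+$ is generated in arity $4$, it is the direct sum of their images. We let $R_0$ and $R_1$ be the images corresponding to the two types of pairs.
\end{proof}

\subsection{Decomposition into indecomposable functors}

\begin{thm}\label{decomp}
Let $d\geq2$. We have $\A_d(0,-)=\bS^{2d}\oplus Q_{d,0}$ and, for $n\geq1$,
$$\A_d(n,-)_\zero\simeq Q_{d,0}\oplus\big(\bS^{2d}\oplus Q_{d,1}\oplus\dots\oplus Q_{d,\ell}\big)^{(\nat)},$$
where $\ell=1$ if $n=1$, and $\ell=d$ otherwise.
\begin{enumerate}
\item If $d\geq3$, or if $r=0$, or if $s=d$, then $\Hom(Q_{d,r},Q_{d,s})=\K[\Epi(F_r,F_s)]$.
\item If $(d,r)\neq(2,1)$, then $\End(Q_{d,r})=\K\Gamma_r$, and $Q_{d,r}$ is a finite sum of indecomposable functors. If moreover $r\le2$, any decomposition of $1$ into primitive orthogonal idempotents of $\K B_r$ gives such a decomposition. It has $1$, $2$ or $6$ terms for $r=0$, $1$ or $2$.
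\item $Q_{2,1}\simeq Q_{2,1}^-\oplus R_0\oplus R_1^{(\nat)}$, and $Q_{2,1}^-$, $R_0$, $R_1$ have endomorphism ring $\K$.
\item Let $d\geq3$ and $n\geq2$. The indecomposable summands of $\A_d(n,-)_\zero$ are $\bS^{2d}$ and the functors $P\otimes_{\K\Gamma_r}Q_{d,r}$, where $0\le r\le d$ and $P$ is an indecomposable projective right $\K\Gamma_r$-module. Such a functor determines $r$ and the isomorphism class of $P$.
\end{enumerate}
\end{thm}

\begin{proof}
Sorting tuples by the subgroup that they generate gives
$$\K[F_n^d]\simeq\bigoplus_{H\subset F_n,\ \rk H\le d}E_{d,\rk H}.$$
There is one subgroup of rank $0$. For $n\geq1$, there are countably infinitely many of each rank $1,\dots,\ell$, and $\K[F_n^d]^{B_d}$ has countably infinite dimension. The decomposition follows from Theorem \ref{corr}(1) and \eqref{split}.

Assertion (1) follows from Lemma \ref{perm} and Theorems \ref{full} and \ref{two}(1), since $E_{d,0}$ is trivial and $E_{d,d}$ is free. Assertion (2) then follows from Lemma \ref{bass}(3) and Proposition \ref{prim}. For (3), use Proposition \ref{farey} for $Q_{2,1}^+$. For $Q_{2,1}^-$, use Theorem \ref{two}(1) and Lemma \ref{perm}, since $\iota=-1$ on $E_{2,1}^-$.

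(4) There is no non-zero morphism between the two parts of \eqref{split}. So, by Theorem \ref{full}, it suffices to classify the indecomposable summands of the module $\K[F_n^d]$.

Let $E=\bigoplus_rE_{d,r}$ and $\mathcal E=\End_{\Gamma_d}(E)$. As $E$ is finitely generated, $-\otimes_{\mathcal E}E$ is an equivalence from projective right $\mathcal E$-modules to summands of direct sums of copies of $E$. By Lemma \ref{perm}, $\mathcal E=\mathcal E_0\oplus I$, where $\mathcal E_0=\prod_r\K\Gamma_r$ and $I$ is a nilpotent ideal. A projective $\mathcal E$-module $P$ is then isomorphic to $(P/PI)\otimes_{\mathcal E_0}\mathcal E$, since both are projective and have the same reduction modulo $I$.

So every summand has the form $\bigoplus_rP_r\otimes_{\K\Gamma_r}E_{d,r}$, for projective modules $P_r$ which are unique up to isomorphism. It is indecomposable exactly when only one $P_r$ is non-zero and this $P_r$ is indecomposable. Conversely, an indecomposable projective module is countably generated, by Kaplansky's theorem \cite[Section 26]{AF}. So all these modules occur.
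\end{proof}

The indecomposability of $Q_{d,0}$ is due to Katada \cite{K2}.

\begin{thm}\label{KS}
For $d,n\in\nat$, all decompositions of $\A_d(n,-)_\zero$ into indecomposable functors are isomorphic if and only if $n\le1$ or $d\le1$.
\end{thm}

\begin{proof}
For $d=0$, the functor is $\K$. For $d=1$, it is a sum of copies of $\alpha J_1(\K)$ and $\alpha J_1(\mathrm{sgn})$. Each of these is generated by a line in arity $2$, so it has endomorphism ring $\K$. For $d\geq2$ and $n\le1$, Theorem \ref{decomp} also gives a decomposition into functors with endomorphism ring $\K$. In all these cases, uniqueness follows from Azumaya's theorem \cite[Section 12]{AF}.

Let $d,n\geq2$. Take a decomposition as in Theorem \ref{decomp}, in which every copy of $Q_{d,2}$ is split by idempotents of $\K B_2$. By Proposition \ref{prim} and Lemma \ref{bass}(3), another decomposition contains an indecomposable summand $X$ of $Q_{d,2}$ which is isomorphic to none of these six pieces. The functor $X$ is not $\bS^{2d}$. By Theorem \ref{decomp}(1), it is not a summand of any $Q_{d,r}$ with $r\neq2$, since there is no epimorphism $F_r\to F_s$ for $r<s$. So the two decompositions are not isomorphic.
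\end{proof}

By Proposition \ref{eval}, evaluation on $F_m$ is fully faithful on the functors considered here when $m\ge 2d$. This gives the following.

\begin{cor}\label{aut}
For $m\geq2d$, Theorems \ref{decomp} and \ref{KS} hold for the $\Aut(F_m)$-modules $\A_d(n,m)_\zero$. If moreover $d\geq3$, then $M\mapsto Q_d(M)(m)$ is a fully faithful functor from representations of $\Aut(F_d)$ to representations of $\Aut(F_m)$.
\end{cor}

\section{On the functors $\A_d(n,-)$}

A homomorphism $\rho:F_n\to F_{n'}$ is a basis element of $\A_0(n',n)$. Precomposition with it is the map $\rho_*:\A_d(n,-)\to\A_d(n',-)$ which applies $\rho$ to the beads. Erasing the beads and projecting gives an epimorphism
$$p_n:\A_d(n,-)\to\A_d(0,-)\to\bS^{2d}.$$
As $F_0$ is a zero object of $\gr$, the map $p_n$ has a section which is natural in $F_n$. We put $\Q_d(n,-)=\ker p_n$.

\begin{thm}\label{yoneda}
Let $d\geq2$. Every natural transformation $\theta:\A_d(n,-)\to\A_d(n',-)$ can be written uniquely as
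$$\theta=\sum_\rho\lambda_\rho\,\rho_*+\psi\circ p_n,$$
where $\sum_\rho\lambda_\rho\rho\in\A_0(n',n)$ and $\psi\in\Hom(\bS^{2d},\A_d(n',-))\simeq\K[F_{n'}^d]^{B_d}$. Consequently,
$$\Hom(\Q_d(n,-),\Q_d(n',-))\simeq\A_0(n',n).$$
\end{thm}

\begin{proof}
Put $G=F_{n'}$. Let $c=[12|34|\cdots;1]\in\A_d(0,2d)$, and let $u=\mathrm{Id}_n\odot c\in\A_d(n,n+2d)$.

\emph{The element $u$ generates $\A_d(n,-)$} (compare \cite[Section 5]{HM}). By STU and the bead moves, $\A_d(n,m)$ is spanned by chord diagrams with beads only on the arcs. Number the legs of such a diagram chord by chord, and represent the $j$-th leg by the letter $x_{n+j}$. Reading beads and legs along the arcs gives $m$ words. They define a homomorphism $F_m\to F_{n+2d}$ which sends $u$ to the given diagram.

\emph{The form of $\theta(u)$.} Like $u$, the element $\theta(u)$ is primitive in the last $2d$ arcs. A diagram of degree $d$ has at most $2d$ legs. So Theorem \ref{corr}(3) gives a finite sum
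$$\theta(u)=\sum_{\rho\in G^n}\rho\sqcup y_\rho,\qquad y_\rho\in J_d(\K[G^d])(2d),$$
where $\rho\sqcup y$ denotes $y$ preceded by $n$ arcs which carry the beads $\rho_i$ and no leg.

The map $z\mapsto\theta(\mathrm{Id}_n\odot z)$ is a natural transformation $\A_d(0,-)\to\A_d(n',n+-)$. As $c$ generates its source, it has values in $\bigoplus_\rho\rho\sqcup\A_d(n',-)_\zero$. Hence each $y_\rho$ is the image of $c$ under a morphism $J_d(\K)\to J_d(\K[G^d])$. By Lemma \ref{perm}, the $\Gamma_d$-invariants of $\K[G^d]$ are spanned by $(1,\dots,1)$. Theorems \ref{full} and \ref{two}(1) then give
$$y_\rho=\lambda_\rho c+s_\rho,\qquad\lambda_\rho\in\K,\quad s_\rho\ \text{invariant under }\Sym_{2d}.$$

\emph{We have $s_\rho=0$ for $\rho\neq\zero$.} Choose $w\in F_n$ such that $g=\rho(w)\neq1$. Consider the automorphism of $F_{n+2d}$ which conjugates $x_{n+1}$ and $x_{n+2}$ by $w$, and fixes the other generators. It fixes $u$, because the two new beads on the first chord cancel. It preserves each summand $\rho'\sqcup J_d(\K[G^d])(2d)$, and it sends $\rho\sqcup y$ to $\rho\sqcup g^{(1)}g^{(2)}y$.

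So $g^{(1)}g^{(2)}$ fixes $y_\rho$. It also fixes $c$, and hence $s_\rho$. By symmetry, $g^{(1)}g^{(3)}$ and $g^{(2)}g^{(3)}$ fix $s_\rho$ as well. These operators commute, so $(g^{(1)})^2$ fixes $s_\rho$. But $(g^{(1)})^2$ multiplies the bead of the chord ending at the first leg by $g^2$, so it permutes the basis of beaded chord diagrams with no finite orbit. Thus $s_\rho=0$.

\emph{Conclusion.} Let $\bar c$ be the symmetrization of $c$, which generates $\bS^{2d}$. By Theorem \ref{corr}(4), the morphisms $\psi$ correspond bijectively, through $\psi\mapsto\psi(\bar c)$, to the $\Sym_{2d}$-invariants of $J_d(\K[G^d])(2d)$. We have $\rho_*u=\rho\sqcup c$ and $\psi p_n(u)=\zero\sqcup\psi(\bar c)$. This proves that $\theta$ has the stated form. The expression is unique because $c$ is not symmetric for $d\geq2$.

Extending by zero shows that every morphism $\Q_d(n,-)\to\Q_d(n',-)$ is the restriction of some $\sum\lambda_\rho\rho_*$. If this restriction vanishes, then $\sum\lambda_\rho\rho_*$ factors through $p_n$, and all the $\lambda_\rho$ vanish by uniqueness.
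\end{proof}

Thus, for every $d\geq2$, the summands of $\Q_d(n,-)$ correspond bijectively to those of the projective functor $\A_0(n,-)$. The bound on $d$ is sharp, since $\Q_1(0,-)=0$.

\begin{cor}\label{bifunctor}
Let $d\geq2$, and let $\overline\A_d$ be the kernel of the map $\A_d(-,-)\to\A_d(0,-)$ which erases the beads. As a bifunctor on $\gr\times\gr^{op}$,
$$\A_d(-,-)=\bS^{2d}\oplus Q_{d,0}\oplus\overline\A_d,$$
and each of the three summands has endomorphism ring $\K$.
\end{cor}

\begin{proof}
By Theorem \ref{yoneda}, an endomorphism of $\Q_d(-,-)=Q_{d,0}\oplus\overline\A_d$ is a family $z_n\in\K[\End F_n]$ which commutes with all homomorphisms.

Let $\phi$ be in the support of $z_2$. It commutes with the conjugation by every $g$ in some subgroup $H$ of finite index in $F_2$. So $g^{-1}\phi(g)$ centralizes $\phi(F_2)$ for $g\in H$. If $\phi(F_2)$ is non-abelian, then $\phi$ fixes $H$ pointwise, and $\phi=\mathrm{id}$ by uniqueness of roots. If $\phi(F_2)$ were infinite cyclic, then $H$ would lie in its centralizer, which is cyclic. This is impossible.

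Hence $z_2=\lambda\,\mathrm{id}+\kappa\,\zero$. Every $F_n$ embeds in $F_2$, so $z_n=\lambda\,\mathrm{id}+\kappa\,\zero$ for all $n$. The endomorphism ring is therefore $\K\times\K$. Its primitive idempotents $\zero$ and $\mathrm{id}-\zero$ have images $Q_{d,0}$ and $\overline\A_d$.
\end{proof}

\section{On a conjecture of Katada}

We recall the functors $A^L_d=\A^L_d(L,H^{\otimes-})$ of \cite{K3}. The space $A^L_d(m)$ is spanned by Jacobi diagrams on $m$ arcs with $2d+2$ vertices. One leg, labelled $0$, is left free, and every component meets the arcs. The relations are STU, AS and IHX.

Comparing generators and relations gives $A^L_d=\alpha J^L_d$, where $J_d^L(Z)\subset J_{d+1}(\K)(Z\sqcup\{0\})$ is spanned by the diagrams having a leg in $Z$ on every component. Katada proved that $A^L_d=A^L_dP\oplus A^L_dQ$ for $d\geq1$, with $A^L_dP\simeq\bS^{2d+1}$.

\begin{thm}\label{conj}
For $d\geq1$, we have $\End(A^L_d)=\K\times\K$, so that $A^L_dQ$ is indecomposable. The $\A$-module $\A^L(L,H^{\otimes-})=\bigoplus_{d\geq0}A^L_d$ is indecomposable.
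\end{thm}

\begin{proof}
Let $|Z|=2d+1$. Cutting at inner legs other than $0$ shows that $J^L_d$ is generated by one matching $\pi$ of $Z\sqcup\{0\}$. Let $f$ be an endomorphism, and write $f(\pi)=\sum y_{\pi'}\pi'$ with $y_{\pi'}\in\K$.

Let $\pi'\neq\pi$ be non-cyclic. Some cycle of $\pi\cup\pi'$ contains at least two pairs of $\pi$. On this cycle, choose $a$ with $0\notin\{a,\pi a\}$, and choose $b\neq0$ on another cycle. The leg $\pi a$ is inner in $\mu_{ab}\pi$, so this element lies in the image of the bracket with output $\pi a$. The same then holds for $\mu_{ab}f(\pi)$. But $\pi a$ is not inner in $\mu_{ab}\pi'$. By Lemma \ref{local}(1), $y_{\pi'}=y_{(a\,b)\pi'}$, and $(a\,b)\pi'$ has fewer cycles.

By induction, every $y_{\pi'}$ with $\pi'\neq\pi$ equals the coefficient of a cyclic matching. The stabilizer of $\pi$ in $\Sym_Z$ fixes $f(\pi)$. It also acts transitively on the cyclic matchings, as one sees by reading the cycle from the pair $\{0,\pi0\}$. So $f(\pi)$ is a combination of $\pi$ and of the sum of all matchings. Hence $\End(A^L_d)$ is spanned by the identity and the projector onto $\bS^{2d+1}$. These are linearly independent for $d\geq1$.

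For the last assertion, let $i$ be the chord which spans $A^L_0(1)$. The generator $\pi$ of $A^L_d$ is obtained from $i$ by adding $d$ chords on new arcs, so $i$ generates the $\A$-module. Let $\theta$ be an idempotent endomorphism. Then $\theta(i)=\lambda i$ modulo terms of positive degree, and $\lambda\in\{0,1\}$. Replacing $\theta$ by $1-\theta$ if necessary, we may assume that $\lambda=0$. Then $\theta^k(i)$ only has terms of degree at least $k$. As $\theta=\theta^k$ for all $k\geq1$, we get $\theta=0$.
\end{proof}

\end{document}
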